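# Convex Hull Percolation of Poisson Holes: Critical Decay Rates and Applications to Loss of Tension

Claude

*Autonomous unpublished manuscript*

**Abstract**—Damage in a stretched membrane can be modeled by Poisson distributed holes, with every group of overlapping holes repeatedly replaced by its convex hull. At constant intensity this rule destroys the whole plane, however sparse the holes are. When the intensity decays with the distance $r$ from the origin there is a phase transition, but its location has remained open. Destruction is known for intensities above $(\log r)^{-1/2+\nu}$, and survival for intensities slightly below $1/r$. In this paper, we close this gap up to constant factors, in every dimension $d\ge2$. There are two transitions. For bounded holes, destruction becomes possible at intensity of order $r^{-(d-1)/2}$ and certain at intensity of order $(\log\log r/\log r)^{(d-1)/2}$. For balls whose radii have a power tail of exponent $\beta$, the first critical exponent becomes $\max\{(d-1)/2,\,d-\beta\}$. The survival results rest on a deterministic inequality: a growing convex set passes only a few locations at which a new hole could add much to its mean width.

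## I. Introduction

A stretched membrane can carry tension around an isolated convex hole. If two holes overlap, it goes slack on at least the convex hull of their union. This hull may reach further holes, and the damage can then spread far beyond the material that was removed. Connelly asked when a randomly perforated membrane can still carry tension [1], [2]. For a homogeneous Poisson point process (PPP) of holes, the damage covers the plane at every positive intensity [2]. A phase transition therefore requires holes that thin out at infinity. This paper determines how fast they must do so.

### A. Related Work and Applications

The homogeneous model was analyzed by Menshikov, Rybnikov and Volkov [2], and a lattice counterpart in [1]. The same rule was proposed as a model of invasion, and studied by simulation, by Martin-Calle and Pierre-Louis [3]. It is an isotropic relative of bootstrap percolation, in which a rare large droplet invades the whole system. We borrow two ideas from that subject. One is the extraction of a droplet of prescribed size, due to Aizenman and Lebowitz [4]. The other is the separate treatment of droplets with many seeds and with few, as in the hierarchy method of Holroyd [5].

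The closest work is that of Early and Volkov [6], who introduced decaying intensities in the plane. They proved almost sure destruction when the intensity is at least $(\log r)^{-1/2+\nu}$. For bounded holes, they proved almost sure survival when the intensity is square integrable. These conditions leave a wide range undecided, including every power $r^{-\gamma}$ with $0<\gamma\le1$. To the best of our knowledge, the gap has not been narrowed since.

### B. Contributions

*Location of the phase transitions.* For bounded holes and non-increasing radial intensities, we determine whether the destruction probability is zero, one, or strictly in between, up to a constant factor in the intensity. In the plane, the two thresholds are $r^{-1/2}$ and $(\log\log r/\log r)^{1/2}$. The results cover cuts with empty interior, an extension mentioned in [6, Remark 3.8], and hold in all dimensions.

*New approach to limiting the growth of convex hulls.* We charge each absorbed hole for the mean width that it adds. We then bound the number of locations with a large charge, uniformly over all growth histories. This bound survives the incorporation of overlaps among the other holes, which is the main obstacle to proving survival.

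*New insights.* Every sufficiently slow power decay leads to an intermediate phase in which destruction and survival both have positive probability. The critical exponent $(d-1)/2$ persists for unbounded holes whose radius has a finite moment of order $(d+1)/2$, and no lower moment suffices.

**Table I: Notation**

| Symbol | Description |
|---|---|
| $\lambda(x)$; $S$ | Intensity of hole centers; random hole shape |
| $\operatorname{rad}S$ | $\max_{y\in S}\lVert y\rVert$ |
| $B(x,r)$; $\lvert A\rvert$ | Closed ball; volume of $A$ |
| $\alpha$; $\ell(r)$ | $(d-1)/2$; $\log r/\log\log r$ |
| $h_K(v)$ | Support function $\max_{y\in K}v\cdot y$ |
| $\mathcal D$; $\mathcal F$ | Destruction; locally finite damage |

## II. Membrane Model

### A. System Model

Fix $d\ge2$. The hole centers form a PPP in $\mathbb R^d$ with locally integrable intensity $\lambda(\cdot)$. The hole centered at $x$ is $x+S_x$, where the $S_x$ are independent copies of a random compact convex set $S$ containing the origin.

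Let $Z_0$ be the union of the holes, and let $Z_{n+1}$ be the union of the convex hulls of the connected components of $Z_n$. The final damage is $Z_\infty=\bigcup_nZ_n$. For $d=2$ this is the dynamics of [6]. For $d\ge3$ we take the rule as a definition and make no mechanical claim.

### B. Spanned Sets and Destruction Probability

A finite collection of holes is *spanning* if it is a single hole, or if it is the union of two smaller spanning collections whose convex hulls intersect. We call these two collections its *parts*. They may share holes. The convex hull of a spanning collection is a *spanned set*.

**Lemma 1.**

(a) *If a spanning collection has diameter at least $R$ and its holes have diameter less than $2R$, it has a spanning subcollection of diameter in $[R,2R)$.*

(b) *A spanning collection of at least $6$ holes has a spanning subcollection of $6$ to $10$ holes.*

(c) *Distinct maximal spanning subcollections of a set of holes have disjoint hulls.*

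(d) *If each hole lies in a member of a family of disjoint convex sets, so does each spanned set.*

*Proof:* One of the two parts has at least half the diameter, and one has at least half the holes. Passing repeatedly to such a part gives (a) and (b). The union of two spanning collections with intersecting hulls is spanning, which gives (c). Part (d) follows by induction. ∎

We study two events:

- $\mathcal D$: every bounded set lies in a spanned set.
- $\mathcal F$: every bounded set meets the hulls of only finitely many spanning collections.

By induction, each spanned set lies in some $Z_n$. On $\mathcal F$, the maximal spanned sets form a locally finite family of disjoint compact convex sets. A connected subset of their union lies in one of them, so this union equals $Z_\infty$. Hence
$$\mathcal D\subset\{Z_\infty=\mathbb R^d\}\subset\mathcal F^c. \tag{1}$$
We write $\mathtt P_{\rm d}=\mathbb P(\mathcal D)$. By (1), Theorems 1–3 below also apply to destruction in the sense of [6].

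Destruction needs a non-degeneracy assumption.

**(N)** *At constant unit intensity, some spanned set has an interior point with positive probability.*

This holds if $S$ has an interior point with positive probability. In the plane it also holds for segments of positive length that are not almost surely parallel.

## III. Key Prior Approaches

We recall the two planar results of [6] for comparison. They concern holes with non-empty interior, and neither is used in our proofs.

### A. Destruction by Filling Successive Rings

A damaged disc of radius $r$ grows by a fixed amount if each of about $\sqrt r$ sectors of a thin surrounding ring contains a hole. Repeating this step from a rare large disc gives the following.

**Lemma 2** ([6, Sec. 2])**.** *If $\lambda(x)\ge(\log\|x\|)^{-1/2+\nu}$ for some $\nu\in(0,1/2)$ and all large $\|x\|$, then $Z_\infty=\mathbb R^2$ almost surely.*

### B. Survival by Excluding Overlaps

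The second approach assumes enough decay that only finitely many pairs of holes overlap.

**Lemma 3** ([6, Thm. 3.4])**.** *If the holes are uniformly bounded and $\int\lambda^2<\infty$, then $Z_\infty\ne\mathbb R^2$ almost surely.*

**Remark 1.** The quantity $\lambda\sqrt r$ already appears in the first approach. However, filling every sector requires it to exceed a multiple of $\log r$. The second approach stops where overlaps begin to occur at all distances, which is the case throughout the range of interest here.

## IV. Proposed Approaches to the Destruction Probability

### A. Lower Bounds on the Destruction Probability

Instead of filling every sector, we show that no convex surface can stop the growth. There are only $\exp(O(r^\alpha))$ essentially different convex surfaces of size $r$, and each avoids the holes with probability at most $\exp(-c\lambda r^{2\alpha})$.

In the next two lemmas, (N) holds, $\operatorname{rad}S\le1$, and the intensity is a constant $\lambda_0$. The constants depend only on $d$ and the law of $S$.

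**Lemma 4** (Doubling)**.** *There are $\Lambda\ge2$ and $C_1$ with the following property. For $z\in\mathbb R^d$ and $r\ge4$ there is an increasing event $E(z,r)$, determined by the holes contained in $B(z,\Lambda r)$, on which these holes extend any spanned set containing $B(z,r)$ to one containing $B(z,2r)$. If $\lambda_0\ge C_1r^{-\alpha}$, then*
$$\mathbb P(E(z,r)^c)\le\exp(-r^\alpha).$$

*Proof:* See Appendix A. ∎

**Lemma 5** (Nucleation)**.** *There is $C_2\ge1$ such that, for $r\ge1$ and $\lambda_0\le1$, a spanned set $K$ with $B(z,r)\subset K\subset B(z,C_2r)$ exists with probability at least $(\lambda_0/(C_2r))^{C_2r}$.*

*Proof:* See Appendix B. ∎

Together these give our first main result, for which the holes need not be bounded.

**Theorem 1** (Destruction)**.** *Assume (N). There is $C_*<\infty$, depending only on $d$ and the law of $S$, such that the following holds. Let $f$ be non-increasing, with $\lambda(x)\ge f(\|x\|)$ for all large $\|x\|$.*

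(a) *If $\liminf_{r\to\infty}f(r)r^\alpha>C_*$, then $\mathtt P_{\rm d}>0$.*

(b) *If $\limsup_{r\to\infty}f(r)\ell(r)^\alpha>C_*$, then $\mathtt P_{\rm d}=1$.*

*Proof:* See Appendix C. ∎

### B. Upper Bound on the Growth of Prescribed Convex Sets

As an intermediate step towards survival, we let a few prescribed sets grow and ignore all other interactions. Let $\mu$ be the uniform probability measure on $B(0,1)$, and put
$$w(K)=\int h_K\,\mathrm d\mu,\qquad \omega=\int\max(v_1,0)\,\mathrm d\mu(v),\qquad \rho=21+\sqrt d .$$
The functional $w$ is a multiple of the mean width. It is monotone and translation invariant, with $w(K)\ge\omega\operatorname{diam}K$ and $w(B(x,r))\le r$. If $K$ and $K'$ intersect, then
$$w(\operatorname{conv}(K\cup K'))\le w(K)+w(K').$$
To see this, place the origin at a common point, so that both support functions are non-negative.

A *growing family* starts with $J$ compact convex sets, called its *members*, and undergoes finitely many operations of two kinds.

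- An *enlargement* replaces a member $L$ by a compact convex set $L'\supset L$, at cost $w(L')-w(L)$.
- A *merger* replaces two intersecting members by the convex hull of their union, at no cost.

Let $A$ be the total cost. The sum of $w$ over the members exceeds its initial value by at most $A$.

**Lemma 6** (Few efficient locations)**.** *Let $x_1,\dots,x_n$ be distinct points of $b\mathbb Z^d$. For each $k$, let $L_k$ be a member of the family at some stage, and suppose that $L_k$ meets $B(x_k,\rho b)$. Put*
$$q_k=\mu\{v:\ h_{L_k}(v)-v\cdot x_k\le\rho b\}.$$
*Then, for every $t>0$ and a constant $C$ depending only on $d$,*
$$\sum_{k:\,q_k\ge t}q_k\le\frac{C\,(J+A/b)}{t}. \tag{2}$$

*Proof:* See Appendix D. ∎

**Remark 2.** The number $q_k$ bounds the proportion of directions in which the ball at $x_k$ protrudes from $L_k$. The proof bounds caps of $L_k$ by polars of Macbeath regions in the space of directions. Macbeath regions are a classical tool for random polytopes [7], and polar volume estimates for caps are used in polytope approximation [8]. Here they are applied along an entire growth history.

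We now add randomness. Fix $z$, $R$ and finitely many mesh sizes $b_i\le R$. The *sites of type $i$* are the points $x\in b_i\mathbb Z^d$ whose cubes $x+[-b_i/2,b_i/2)^d$ meet $B(z,5R)$. The *ball* of such a site is $B(x,\rho b_i)$. All sites are independently *occupied*, those of type $i$ with probability at most $p_i$.

The *exploration* starts from $J$ given balls and repeats the following steps, making all choices by a fixed rule.

1. Merge members until they are disjoint.
2. Pick an untested site whose ball meets a member $L$. If there is none, stop.
3. Test the site. If it is occupied, enlarge $L$ to the convex hull of $L$ and the ball.

At the end, the ball of each occupied site either lies in a member or is disjoint from all members.

**Lemma 7** (Exploration bound)**.** *Suppose that the initial balls are deterministic, that their radii sum to at most $\omega R/2$, and that $J\le R/b_i$ for all $i$. For every $s>0$, the probability that some final member has diameter at least $R$ is at most*
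$$\exp\Big\{-sR\Big[\frac\omega2-C_3\sum_ip_i\big((R/b_i)^\alpha+sb_i\,e^{2\rho sb_i}\big)\Big]\Big\}, \tag{3}$$
*where $C_3$ depends only on $d$.*

*Proof:* See Appendix E. ∎

## V. Incorporating Overlaps Among the Remaining Holes

In the actual model, holes away from the prescribed sets also merge, and their hulls may reach those sets. The next lemma says when this does no harm. Given a finite set of holes and a completed exploration, call a hole *leftover* if it lies in no final member.

**Lemma 8.** *Suppose that each set spanned by leftover holes lies in the ball of an occupied site. Then every spanned set lies in a final member or in a set spanned by leftover holes.*

*Proof:* Such a ball contains a leftover hole, so it does not lie in a member. It is therefore disjoint from all members. By Lemma 1(c), the members and the maximal sets spanned by leftover holes form a disjoint family. Apply Lemma 1(d). ∎

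For bounded holes, we place an initial ball on each dense clump. The leftover holes then span only small sets.

**Lemma 9** (Confinement)**.** *There are $\varepsilon\in(0,1)$ and $R_0$, depending only on $d$, with the following property. Let $\operatorname{rad}S\le1$ and $R\ge R_0$, and suppose that $\lambda\le\varepsilon R^{-\alpha}$ outside $B(z,\varepsilon R)$. Then the holes centered in $B(z,5R)$ span a set of diameter at least $R$ with probability at most $R^{-\varepsilon R}$.*

*Proof:* See Appendix F. ∎

The intensity inside $B(z,\varepsilon R)$ is unrestricted. The lemma therefore limits both the appearance of new droplets and the growth of an existing one. This gives the converse of Theorem 1.

**Theorem 2** (Survival)**.** *There is $c_*>0$, depending only on $d$, such that the following holds. Let $\operatorname{rad}S\le1$. Let $f$ be non-increasing, with $\lambda(x)\le f(\|x\|)$ for all large $\|x\|$ and*
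$$\limsup_{r\to\infty}f(r)\ell(r)^\alpha<c_* .$$

(a) *Then $\mathbb P(\mathcal F)>0$, and hence $\mathtt P_{\rm d}<1$.*

(b) *If also $\liminf_{r\to\infty}f(r)r^\alpha<c_*$, then $\mathbb P(\mathcal F)=1$, and hence $\mathtt P_{\rm d}=0$.*

*Proof:* See Appendix G. ∎

Any other uniform bound on the holes reduces to this one by scaling. Unbounded holes are handled with several mesh sizes at once.

**Theorem 3** (Unbounded holes)**.** *Let $\beta,\gamma>0$.*

(a) *Suppose that $\mathbb E[(\operatorname{rad}S)^\beta]<\infty$ and $\lambda(x)\le\|x\|^{-\gamma}$ for large $\|x\|$. If $\gamma>\max\{\alpha,d-\beta\}$, then $\mathbb P(\mathcal F)=1$.*

(b) *Suppose that $S$ is a ball centered at the origin, that $\mathbb P(\operatorname{rad}S>r)\ge r^{-\beta}$ for large $r$, and that $\lambda(x)\ge\|x\|^{-\gamma}$ for large $\|x\|$. If $\gamma\le d-\beta$, then $\mathtt P_{\rm d}=1$.*

*Proof:* See Appendix H. ∎

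## VI. Phase Diagram and Discussion

Since $\mathtt P_{\rm d}$ is non-decreasing in the intensity, Theorems 1 and 2 immediately give the following.

**Proposition 1.** *For uniformly bounded holes satisfying (N), there are $a_c,b_c\in(0,\infty)$ such that, for all $a,b>0$:*

| Intensity $\lambda(x)$ | Parameters | Outcome |
|---|---|---|
| $a(1+\lVert x\rVert)^{-\gamma}$ | $\gamma>\alpha$, or $\gamma=\alpha$ and $a<a_c$ | $\mathtt P_{\rm d}=0$ |
| $a(1+\lVert x\rVert)^{-\gamma}$ | $0<\gamma<\alpha$, or $\gamma=\alpha$ and $a>a_c$ | $0<\mathtt P_{\rm d}<1$ |
| $b\,\ell(16+\lVert x\rVert)^{-\alpha}$ | $b<b_c$ | $0<\mathtt P_{\rm d}<1$ |
| $b\,\ell(16+\lVert x\rVert)^{-\alpha}$ | $b>b_c$ | $\mathtt P_{\rm d}=1$ |

In the plane, almost sure survival thus extends from $\gamma>1$ in Lemma 3 to $\gamma>1/2$, and this exponent is exact. Lemma 2 becomes false at $\nu=0$, and the missing factor is of order $\sqrt{\log\log r}$.

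The two transitions have different causes. Above the first, a large droplet near the origin can keep growing. Above the second, such droplets also appear spontaneously at arbitrarily large distances.

For balls with $\mathbb P(\operatorname{rad}S>r)=r^{-\beta}$, $r\ge1$, Theorems 1 and 3 show that the first transition occurs at the exponent $\max\{\alpha,d-\beta\}$. Single large holes therefore shift it exactly when $\beta<(d+1)/2$.

## VII. Conclusions

We have located the transitions from impossible to possible, and from possible to certain, destruction by bounded Poisson holes of decaying intensity. The decay rates are exact in every dimension, and we have also found the first critical exponent for balls with heavy-tailed radii. We have not determined the values of $a_c$ and $b_c$, nor the behavior exactly at these values. Both questions are left for future work.

## Appendix

We use standard facts about Poisson processes [9]: thinning, superposition, the multivariate Mecke formula, and the Harris inequality. The last states that two increasing events, or two decreasing events, are non-negatively correlated. We also use two results from convex geometry.

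- **Bronshtein's theorem** [10]. For $0<\eta<1$, the non-empty compact convex subsets of $B(0,1)$ can be covered by $\exp(C\eta^{-\alpha})$ balls of radius $\eta$ in the Hausdorff metric, where $C$ depends only on $d$.
- **Blaschke–Santaló inequality** [11]. An origin-symmetric convex body $M$ and its polar $M^\circ$ satisfy $|M|\,|M^\circ|\le|B(0,1)|^2$.

The letters $c$ and $C$ denote positive constants that may change from line to line. In Appendices D–G they depend only on $d$.

### A. Proof of Lemma 4

For a unit vector $u$, let $W(u)=h_S(u)+h_S(-u)$ be the width of $S$ in direction $u$. The function $u\mapsto\mathbb E\min(W(u),1)$ is continuous. If it vanished at some $u$, the holes would almost surely lie in distinct parallel hyperplanes, contradicting (N). Denote its minimum by $2\delta>0$. Then
$$\mathbb P(W(u)\ge\delta)\ge\delta\quad\text{for every unit vector }u. \tag{4}$$

Take $z=0$, $\Lambda=8/\delta$ and $\eta=\delta/20$. Let $\mathcal K$ be the family of compact convex sets $K$ with $B(0,r)\subset K\subset B(0,\Lambda r)$ and $B(0,2r)\not\subset K$. By Bronshtein's theorem, it has an $\eta$-net $\mathcal K'\subset\mathcal K$ of size at most $\exp(Cr^\alpha)$.

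Fix $K'\in\mathcal K'$. Its gauge $g(y)=\inf\{t>0:y\in tK'\}$ is convex and $(1/r)$-Lipschitz. Choose a unit vector $u$ with $h_{K'}(u)<2r$. For each shape with $W(u)\ge\delta$, choose measurably two points $a,\,a+e\in S$ with $e\cdot u\ge\delta$. Note that $\delta\le\|e\|\le2$.

For $y\perp e$ with $\|y\|\le r/2$, the function $\varphi(t)=g(y+te)$ is convex, with $\varphi(0)\le1/2$ and $\varphi(3r/\delta)>1$. So there is a unique $t_0>0$ with $\varphi(t_0)=1$, and $1\le r/4\le t_0\le3r/\delta$. For $\tau\in[1/3,2/3]$, convexity gives
$$\varphi(t_0-\tau)\le1-\frac{\delta}{18r},\qquad \varphi(t_0+1-\tau)\ge1+\frac{\delta}{18r}.$$
Hence $p=y+(t_0-\tau)e$ satisfies $B(p,\eta)\subset K'$ and $\operatorname{dist}(p+e,K')>\eta$. Every $K\in\mathcal K$ within Hausdorff distance $\eta$ of $K'$ therefore contains $p$ but not $p+e$.

As $y$ and $\tau$ vary, the points $p$ fill a set of volume at least $cr^{d-1}$. Call a hole $x+S$ *crossing for $K'$* if $W(u)\ge\delta$ and $x+a$ lies in this set. A crossing hole lies in $B(0,\Lambda r)$, since $\|p\|\le r/2+6r/\delta$. By (4), the number of crossing holes is Poisson with mean at least $c\lambda_0r^{2\alpha}$.

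Let $E(0,r)$ be the event that each $K'\in\mathcal K'$ has a crossing hole. If $C_1$ is large, then
$$\mathbb P(E(0,r)^c)\le\exp(Cr^\alpha-c\lambda_0r^{2\alpha})\le\exp(-r^\alpha).$$

On this event, take a spanned set containing $B(0,r)$. Successively add the holes contained in $B(0,\Lambda r)$ that meet the current hull, until none remains. Let $K$ be the intersection of the resulting spanned set with $B(0,\Lambda r)$. Every hole in $B(0,\Lambda r)$ that meets $K$ lies in $K$, so $K\notin\mathcal K$. Thus $K\supset B(0,2r)$. ∎

### B. Proof of Lemma 5

Take $z=0$. By (N), stationarity and countable additivity, there are constants $k$, $p_0>0$, $a_0>0$ and $D_0\ge1$ with the following property. At unit intensity, with probability at least $p_0$, some $k$ holes span a set $K_0$ with $B(0,a_0)\subset K_0\subset B(0,D_0)$. By thinning, the probability at intensity $\lambda'\le1$ is at least $p_0(\lambda')^k$.

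With $\delta$ as in (4), put
$$a_i=a_0+i\delta/2,\qquad D_i=D_0+2i,\qquad \Gamma=\max\{D_0/a_0,\,4/\delta\},$$
so that $D_i\le\Gamma a_i$. Let $U$ be a $1/(2\Gamma)$-net of the unit sphere, with $m$ elements. Let $n=\lceil4r/\delta\rceil$, and split the PPP into $n+1$ independent copies of intensity $\lambda'=\lambda_0/(n+1)$.

We use copy $i$ to construct a spanned set $K_i\subset B(0,D_i)$ with $h_{K_i}\ge a_i$ on $U$. These properties imply $h_{K_i}\ge a_i-D_i/(2\Gamma)\ge a_i/2$ on the whole sphere. Hence $B(0,a_i/2)\subset K_i$.

Given $K_i$ and $u\in U$, choose $p\in K_i$ with $p\cdot u\ge a_i$, and put $\theta=\delta/(4D_i)$. The ball
$$T_u=(1-\theta)p+\theta B(0,a_i/2)$$
lies in $K_i\cap B(p,\delta/2)$ and has radius at least $\delta/(8\Gamma)$. Consider holes of width at least $\delta$ in direction $u$ whose lowest point in that direction, chosen measurably, lies in $T_u$. Such a hole meets $K_i$, lies in $B(0,D_{i+1})$, and has support function at least $a_{i+1}$ at $u$.

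By (4), copy $i+1$ contains such a hole with probability at least $c\lambda'$. By the Harris inequality, it contains one for every $u\in U$ with probability at least $(c\lambda')^m$. Adding these holes gives $K_{i+1}$.

Finally, $B(0,r)\subset K_n\subset B(0,D_n)$, and the construction succeeds with probability at least $p_0(\lambda')^k(c\lambda')^{mn}$. Since $n\le Cr$, the lemma follows. ∎

### C. Proof of Theorem 1

Replace each hole of radius above a large constant by its center. This preserves (N) and can only decrease $\mathtt P_{\rm d}$. After scaling, we may therefore assume that $\operatorname{rad}S\le1$.

Let $\lambda(x)\ge f(\|x\|)$ outside $B(0,M)$, and write $\mathbb P_{\lambda_0}$ for the homogeneous model. Suppose that an increasing event $E$ is determined by the holes centered in a set $V$, and that $\lambda\ge\lambda_0$ on $V\setminus B(0,M)$. Comparing with the homogeneous model conditioned to have no center in $B(0,M)$ gives
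$$\mathbb P(E^c)\le e^{\lambda_0|B(0,M)|}\,\mathbb P_{\lambda_0}(E^c). \tag{5}$$

(a) Take $r_0$ large and $\|z\|=2C_2r_0$. The intensity is bounded away from zero on $B(z,C_2r_0)$. By Lemma 5, $B(z,r_0)$ lies in a spanned set with positive probability.

For $r=2^kr_0$ we have $B(z,\Lambda r)\subset B(0,(\Lambda+2C_2)r)$. If $C_*\ge C_1(\Lambda+2C_2)^\alpha$, the intensity there is at least $C_1r^{-\alpha}$ outside $B(0,M)$. Lemma 4 and (5) give
$$\sum_{k\ge0}\mathbb P(E(z,2^kr_0)^c)\le2\sum_{k\ge0}\exp(-(2^kr_0)^\alpha)<1 .$$
By the Harris inequality, the initial spanned set and all the doublings occur together with positive probability. They imply $\mathcal D$.

(b) There are arbitrarily large $R$ with $f(R)\ge\lambda_0:=C_*\ell(R)^{-\alpha}$. We show that, under $\mathbb P_{\lambda_0}$, the holes centered in $B(0,R)$ span a set containing $B(0,R/(4\Lambda))$ with probability tending to one. By (5), each fixed ball then lies in a spanned set almost surely in the original model.

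Split the homogeneous PPP into two independent halves, and put $r_0=(2C_1/C_*)^{1/\alpha}\ell(R)$, so that $\lambda_0/2=C_1r_0^{-\alpha}$. For the first half and radius $r_0$, the bound of Lemma 5 is
$$R^{-C_2(\alpha+1)(2C_1/C_*)^{1/\alpha}+o(1)},$$
which exceeds $1/R$ if $C_*$ is large. There are $R^{d-o(1)}$ disjoint balls $B(z,C_2r_0)$ in $B(0,R/(4\Lambda))$, and they give independent trials. With probability tending to one, some trial succeeds.

Choose a successful $z$ using the first half only. By Lemma 4, the second half realizes all the events $E(z,2^kr_0)$ with probability tending to one. Those with $2^kr_0\le R/(2\Lambda)$ use only holes in $B(0,R)$. They produce a spanned set containing $B(z,R/(2\Lambda))\supset B(0,R/(4\Lambda))$. ∎

### D. Proof of Lemma 6

By scaling, take $b=1$. Define the convex sets
$$Q_k=\{v\in B(0,1):h_{L_k}(v)-v\cdot x_k\le\rho\},\qquad M_k(v)=\{y:v+y\in Q_k,\ v-y\in Q_k\}.$$
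The set $M_k(v)$ is symmetric, lies in $B(0,1)$, and has volume at most $|Q_k|$. The change of variables $(v,y)\mapsto(v+y,v-y)$ gives
$$\int_{Q_k}|M_k(v)|\,\mathrm dv=2^{-d}|Q_k|^2 .$$
Consequently the set $G_k=\{v\in Q_k:|M_k(v)|\ge2^{-d-1}|Q_k|\}$ satisfies $\mu(G_k)\ge2^{-d-1}q_k$. With $I(v)=\{k:q_k\ge t,\ v\in G_k\}$, we obtain
$$\sum_{k:\,q_k\ge t}q_k\le2^{d+1}\int\#I(v)\,\mathrm d\mu(v). \tag{6}$$

Fix $v$, and label the initial members $1,\dots,J$. An enlargement keeps the label. A merger keeps the label of the member with the larger support function at $v$, with ties broken by the smaller label. The sets carrying a given label form a nested sequence, along which the support function at $v$ changes only at enlargements. Let $\Delta(v)$ be its total increase, summed over all labels. Then $\int\Delta\,\mathrm d\mu=A$.

Classify the indices $k\in I(v)$ by the label of $L_k$ and the integer $\lfloor h_{L_k}(v)\rfloor$. There are at most $\Delta(v)+2J$ classes. In a given class, choose $k$ for which $L_k$ is largest, and let $j$ be any index of the class. Since $v\in Q_j$ and $x_k$ is within distance $\rho$ of $L_k$,
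$$v\cdot x_j\ge h_{L_j}(v)-\rho\ge h_{L_k}(v)-1-\rho\ge v\cdot x_k-1-2\rho .$$
Also, $x_j$ is within distance $\rho$ of $L_j\subset L_k$. So for $y\in M_k(v)$,
$$(v\pm y)\cdot x_j\le h_{L_k}(v\pm y)+\rho\le(v\pm y)\cdot x_k+2\rho .$$
Together these give $|y\cdot(x_j-x_k)|\le4\rho+1$ for all $y\in M_k(v)$.

The disjoint unit cubes centered at the points $x_j$ of the class therefore lie in $x_k+(4\rho+1+\sqrt d)\,M_k(v)^\circ$. Since $|M_k(v)|\ge ct$, the Blaschke–Santaló inequality bounds their number by $C/t$. Thus $\#I(v)\le C(\Delta(v)+2J)/t$, and (2) follows from (6). ∎

### E. Proof of Lemma 7

Suppose that test $k$ concerns a site $x_k$ of type $i(k)$, with mesh $b$, and a member $L_k$. If the site is occupied, the cost is
$$a_k=\int\big(v\cdot x_k+\rho b\|v\|-h_{L_k}(v)\big)_+\mathrm d\mu(v)\le2\rho b\,q_k ,$$
with $q_k$ as in Lemma 6. The inequality holds because the ball meets $L_k$.

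The number $a_k$ is determined by the earlier tests. If $A_n$ is the cost after $n$ tests, then
$$\exp\Big(sA_n-\sum_{k\le n}p_{i(k)}(e^{sa_k}-1)\Big) \tag{7}$$
is a supermartingale starting from $1$. Let $\tau$ be the first $n$ with $A_n\ge\omega R/2$, or the total number of tests if there is no such $n$.

Fix a type with mesh $b$. The sums below run over the tests $k\le\tau$ of this type. Apply Lemma 6 to the family stopped just before test $\tau$, whose cost is less than $R$. For every $t>0$,
$$\sum_{q_k\ge t}q_k\le\frac{CR}{bt},\qquad\#\{k:q_k\ge t\}\le\frac{CR}{bt^2}. \tag{8}$$
There are at most $C(R/b)^d$ sites of this type. Taking $t=(R/b)^{-\alpha}$ and using $d-\alpha=\alpha+1$, we get $\sum q_k\le C(R/b)^{\alpha+1}$.

Now take $t=1/(2\rho sb)$. If $q_k<t$, then $sa_k<1$, so $e^{sa_k}-1\le4\rho sbq_k$. Each remaining term is at most $e^{2\rho sb}$, and (8) bounds their number. Hence, for every outcome,
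$$\sum(e^{sa_k}-1)\le C_3\,sR\big((R/b)^\alpha+sb\,e^{2\rho sb}\big).$$

Optional stopping in (7) now bounds $\mathbb P(A_\tau\ge\omega R/2)$ by (3). Outside this event, every final member has $w<\omega R$ and so has diameter less than $R$. ∎

### F. Proof of Lemma 9

Call a hole *outer* if it is centered in $B(z,5R)\setminus B(z,\varepsilon R)$. Use one type of site, with mesh $1$. A site is occupied if its cube contains the center of an outer hole, which has probability at most $p=\varepsilon R^{-\alpha}$.

Take $s=\alpha\log R/(4\rho)$. For large $R$,
$$p\,(R^\alpha+se^{2\rho s})=\varepsilon(1+sR^{-\alpha/2})\le2\varepsilon .$$
If $\varepsilon\le\omega/(8C_3)$, the bound (3) is therefore at most $R^{-c_1R}$, where $c_1=\alpha\omega/(16\rho)$. Put
$$\sigma=\min\Big\{\frac{c_1}{2(d+1)},\frac{\omega}{8\rho}\Big\},\qquad \varepsilon=\min\Big\{\frac{\omega}{8C_3},\frac\sigma4\Big\}.$$

A *clump* is a set of six outer holes whose centers are within distance $20$ of each other. The expected number of clumps is at most $CR^dp^6\le CR^{3-2d}\le R^{-1/2}$. By the Mecke formula, $j$ pairwise disjoint clumps exist with probability at most $R^{-j/2}$. So, outside an event of probability at most $R^{-\sigma R/2}$, a maximal family of disjoint clumps has at most $\sigma R$ elements.

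From each clump of this family choose the site of one hole, and call it a *seed*. Start the exploration from $B(z,\varepsilon R+1)$ and the balls of the seeds. These balls contain all holes centered in $B(z,\varepsilon R)$ and all holes of the chosen clumps.

By maximality, the leftover holes contain no clump. By Lemma 1(b), a spanning collection of leftover holes thus has at most five holes, and so has diameter at most $10$. Its hull lies in the ball of the site of any of its holes. By Lemma 8, a spanned set of diameter at least $R$ must lie in a final member.

The seeds are random, so we take a union bound over all sets of at most $\sigma R$ sites. There are at most $R^{(d+1)\sigma R}\le R^{c_1R/2}$ such sets. Lemma 7 applies to each, because $J\le\sigma R+1\le R$ and $\rho\sigma R+\varepsilon R+1\le\omega R/2$. For large $R$, the required probability is at most
$$R^{-\sigma R/2}+R^{-c_1R/2}\le R^{-\varepsilon R}.\qquad∎$$

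### G. Proof of Theorem 2

Let $\varepsilon$ be as in Lemma 9. Put $\Gamma=(d+2)/\varepsilon$ and $c_*=\varepsilon\Gamma^{-\alpha}$, so that $c_*\le\varepsilon^{1+\alpha}$.

*Distant droplets.* Put $R_k=\Gamma\ell(2^k)$. For large $k$, the intensity on the shell $\{2^k\le\|x\|\le2^{k+2}\}$ is at most $\varepsilon R_k^{-\alpha}$. Let $\mathcal G_k$ be the event that holes centered in this shell span a set of diameter at least $R_k$.

By Lemma 1(a), on $\mathcal G_k$ such a set lies in $B(z,5R_k)$ for one of at most $C2^{kd}$ points $z\in\mathbb Z^d$. Apply Lemma 9 to the PPP restricted to the shell:
$$\mathbb P(\mathcal G_k)\le C2^{kd}R_k^{-\varepsilon R_k}=2^{-(2+o(1))k}.$$
Fix $k_0\ge2$ such that $\mathbb P(\mathcal G_k)\le2^{-k}$ and $R_k\le2^{k-2}$ for all $k\ge k_0$.

*Central droplets.* Call a spanned set $K$ *central* if $\operatorname{dist}(0,K)\le\operatorname{diam}K$. A non-central spanned set meeting $B(0,r)$ has diameter less than $r$. Spanned sets contain the centers of their holes, and the centers are locally finite. Hence, with or without a bound on the holes,
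$$\text{the central sets have bounded diameters}\ \Longrightarrow\ \mathcal F. \tag{9}$$

Let $k_1\ge k_0$, and suppose that $\mathcal G_k$ fails for all $k\ge k_1$. Let $K$ be central, with diameter $D\ge2^{k_1+1}$. One of its parts spans a set $K'$ of diameter $D'\ge D/2$, at distance $r'\le2D\le4D'$ from the origin.

We claim that $K'$ is central. Otherwise $r'>D'\ge2^{k_1}$. Choose $k\ge k_1$ with $2^k\le r'<2^{k+1}$. Then $K'$ lies in the $k$th shell and $D'\ge2^{k-2}\ge R_k$, so $\mathcal G_k$ occurs. This contradiction proves the claim.

Let $\mathcal H_R$ be the event that holes centered in $B(0,5R)$ span a set of diameter at least $R$. If $R\ge2^{k_1}$, repeated use of the claim reduces any central set of diameter at least $R$ to one of diameter in $[R,2R)$. That set lies in $B(0,4R)$, so $\mathcal H_R$ occurs. By (9),
$$\mathcal H_R^c\cap\bigcap_{k\ge k_1}\mathcal G_k^c\subset\mathcal F\qquad\text{whenever }R\ge2^{k_1}. \tag{10}$$

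(a) Take $k_1=k_0$ and $R=2^{k_0}$. The event $\bigcap_{k\ge k_0}\mathcal G_k^c$ has probability at least $1/2$. The event $\mathcal H_R^c$ has positive probability, since $B(0,5R)$ may contain no center. Both events are decreasing, so the Harris inequality and (10) give $\mathbb P(\mathcal F)>0$.

(b) By the Borel–Cantelli lemma, almost surely only finitely many $\mathcal G_k$ occur. Since $c_*\le\varepsilon^{1+\alpha}$, there is a sequence $R\to\infty$ with $f(\varepsilon R)\le\varepsilon R^{-\alpha}$. Along it, Lemma 9 gives $\mathbb P(\mathcal H_R)\to0$. Hence $\mathcal H_R$ almost surely fails for arbitrarily large $R$, and (10) gives $\mathbb P(\mathcal F)=1$. ∎

### H. Proof of Theorem 3

(a) We may decrease $\beta$ and $\gamma$ so that $\beta\le d$ and $\gamma<d$, while keeping $\kappa:=\gamma-\max\{\alpha,d-\beta\}>0$. Fix an integer $N\ge3$ with $2\beta/N\le\kappa/2$. For large $R$, put $r_i=R^{i/N}$. A hole has *level* $1$ if its radius is at most $r_1$, and level $i\ge2$ if its radius lies in $(r_{i-1},r_i]$. Constants below do not depend on $R$.

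By Markov's inequality, the probability that some hole centered in $B(0,5R)$ has level above $N-2$ is at most
$$CR^{d-\gamma}r_{N-2}^{-\beta}\le CR^{-\kappa/2}. \tag{11}$$

Call a hole *outer* if it is centered in $B(0,5R)\setminus B(0,\omega R/4)$. For $1\le i\le N-2$, use mesh $b_i=r_{i+1}$ for level $i$. The mean number of outer holes of level $i$ centered in a cube of side $b_i$ is at most $p_i=CR^{-\gamma}r_{i-1}^{-\beta}b_i^d$. Since $1\le b_i\le R$,
$$p_i\le p_i(R/b_i)^\alpha=CR^{\alpha-\gamma+2\beta/N}\,b_i^{\,d-\alpha-\beta}\le CR^{-\kappa/2}. \tag{12}$$

For $1\le j\le N-2$, let $\mathcal C_j$ be the event that every set spanned by outer holes of level at most $j$ has diameter less than $b_j$. We claim that
$$\mathbb P(\mathcal C_1\cap\dots\cap\mathcal C_{j-1}\cap\mathcal C_j^c)\le C/R. \tag{13}$$

If $\mathcal C_j$ fails, Lemma 1(a) gives an offending set inside $B(z,5b_j)$ for one of at most $CR^d$ points $z\in\mathbb Z^d$. Fix $z$, and consider only the outer holes of level at most $j$ centered in this ball. By (12), more than $m=\lceil2(d+1)/\kappa\rceil$ of them have level $j$ with probability at most $CR^{-d-1}$.

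Condition on the holes of level $j$, and suppose that there are at most $m$. Start the exploration from the balls of radius $r_j$ about their centers. For $i<j$, a site of type $i$ is occupied if its cube contains the center of a hole of level $i$. These variables are independent of each other and of the conditioning. Apply Lemma 7 with $b_j$ in place of $R$ and $s=1/r_j$. Its hypotheses hold because $b_i\le r_j=R^{-1/N}b_j$ for $i<j$. By (12), some final member has diameter at least $b_j$ with probability at most $\exp(-\omega R^{1/N}/4)$.

Consider a spanning collection of leftover holes, and let $i<j$ be its highest level. On $\mathcal C_i$, its diameter is less than $b_i$. Its hull therefore lies in the ball of the site of one of its holes of level $i$. By Lemma 8, the offending set must lie in a final member. Summing over $z$ proves (13).

Finally, run the exploration from the single ball $B(0,\omega R/2)$, with sites of types $1,\dots,N-2$ occupied by the outer holes. Apply Lemma 7 with $s=1/b_{N-2}$. By (12), some final member has diameter at least $R$ with probability at most $\exp(-\omega R^{1/N}/4)$.

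Outside the event in (11), the initial ball contains all holes centered in $B(0,\omega R/4)$, and every outer hole has level at most $N-2$. On $\bigcap_j\mathcal C_j$, Lemma 8 applies as before. With $\mathcal H_R$ as in Appendix G, we conclude that
$$\mathbb P(\mathcal H_R)\le CR^{-\kappa/2}+C/R .$$
By the Borel–Cantelli lemma, $\mathcal H_{2^k}$ almost surely fails for all large $k$. A central set of diameter in $[2^k,2^{k+1})$ would force $\mathcal H_{2^k}$. So (9) gives $\mathbb P(\mathcal F)=1$.

(b) The number of holes with $\operatorname{rad}S_x>2\|x\|$ is Poisson with infinite mean, because $\int_{\|x\|>1}\|x\|^{-\gamma-\beta}\,\mathrm dx=\infty$. Such holes therefore occur with arbitrarily large $\|x\|$, and each contains $B(0,\|x\|)$. ∎
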